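\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb,bbm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\k{{\mathbbm k}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\O{{\mathbb O}}
\def\V{{\mathbb V}}
\def\Q{{\mathsf Q}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\b{{\mathfrak b}}
\def\n{{\mathfrak n}}
\def\t{{\mathfrak t}}
\def\s{{\mathfrak s}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\HC{\mathrm{HC}}
\def\Hsc{H_{\mathrm{sc}}}
\def\Lie{\operatorname{Lie}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Mat{\operatorname{Mat}}
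\def\ch{\operatorname{ch}}
\def\gr{\operatorname{gr}}
\def\hgt{\operatorname{ht}}
\def\la{\langle}
\def\ra{\rangle}

\title{Simple Harish-Chandra bimodules for arbitrary reductive groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any connected reductive group over an algebraically closed field of any characteristic $p>0$. We show that the simple Harish-Chandra bimodules for $G$ are canonically indexed by Weyl group orbits on an explicit set of pairs of weights, and we find their supports, central characters and ranks. We also extend the Kac--Weisfeiler Morita equivalence to all semisimple $p$-characters in bad characteristic, where parabolic induction is not available.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\k$, with Lie algebra $\g$. Harish-Chandra bimodules are the finitely generated $U(\g)$-bimodules whose commutator action comes from an action of $G$. Here we classify the simple ones in positive characteristic, with no assumption on $G$ or on the characteristic. We first recall what was known.

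\subsection{Characteristic zero}
Over $\mathbb C$ the simple Harish-Chandra bimodules are indexed by Weyl group orbits on pairs of weights with integral difference, and the two weights record the two central characters \cite{BG}. Soergel \cite{So} showed that a block of category $\cO$ depends only on its integral Weyl group and singularity. This holds even when the integral roots do not belong to a Levi subalgebra.

\subsection{The modular setting}
Modular Harish-Chandra bimodules were studied by Bezrukavnikov--Riche \cite{BR} and Losev \cite{Lo}; see \cite{Vu} for a quantum version. The simple objects were classified by Groves, Topley and Westaway \cite[Theorem~1.1]{GTW} under the \emph{standard hypotheses}: the derived group is simply connected, the characteristic is good, and $\g\cong\g^*$ as $G$-modules. Their parameters depend on auxiliary choices for each semisimple orbit, and in \cite[\S1.5]{GTW} they anticipate a parametrisation free of such choices.

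Their proof rests on the fact that, under the standard hypotheses, the stabiliser $G^\chi$ of a semisimple $\chi\in\g^*$ is a Levi subgroup. The Morita equivalence of Kac--Weisfeiler and Friedlander--Parshall \cite{KW1,FP}, which is given by parabolic induction, then applies. In general $G^\chi$ can be disconnected, and its identity component need not lie in any proper parabolic subgroup.

\subsection{This paper}
From now on $\k$ has characteristic $p>0$. A \emph{Harish-Chandra bimodule} is a $U(\g)$-bimodule $M$ with a rational $G$-action such that:
\begin{enumerate}
\item[(HC1)] both action maps are $G$-equivariant;
\item[(HC2)] the differential of the $G$-action sends $x\in\g$ to $m\mapsto xm-mx$;
\item[(HC3)] $M$ is finitely generated as a left module.
\end{enumerate}
These form a category $\HC^GU(\g)$. For $\chi\in\g^*$ let $I_\chi$ be the corresponding maximal ideal of the $p$-centre $Z_p(\g)=\k[\g^{*(1)}]$. Put $U_\chi(\g)=U(\g)/I_\chi U(\g)$ and $M_\chi=M/I_\chi M$. For a closed orbit $\O\subseteq\g^*$, the objects killed by the ideal of $\O^{(1)}$ form the subcategory $\HC^G_\O U(\g)$.

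Fix a Borel subgroup $B=TN$. Write $X$ for the character lattice of $T$, $\Phi\supseteq\Phi^+$ for the roots, $W$ for the Weyl group and $\rho$ for the half-sum of $\Phi^+$. Let $\bar\nu\in\t^*$ be the differential of $\nu\in X$, and $h_\alpha\in\t$ that of $\alpha^\vee$. For $\lambda\in\t^*$ we set
$$\la\lambda+\rho,\alpha^\vee\ra=\lambda(h_\alpha)+\la\rho,\alpha^\vee\ra\in\k,\qquad w\bullet\lambda=w\lambda+\overline{w\rho-\rho}.$$
Let $\zeta_\lambda$ be the character by which $U(\g)^G$ acts on modules of highest weight $\lambda$. Identify $\t^*$ with $(\g^*)^T$, and define $\chi_\lambda\in\t^*$ by $\chi_\lambda(h)^p=\lambda(h)^p-\lambda(h^{[p]})$.

For $\chi\in\t^*$ put $\Phi_\chi=\{\alpha\in\Phi\mid\chi(h_\alpha)=0\}$. This is the root system of $H:=(G^\chi)^\circ$. Let $\Phi_\chi^+=\Phi_\chi\cap\Phi^+$, with simple roots $\Pi_\chi$ and half-sum $\rho_\chi$, and set
$$\sigma_\chi=2\rho-2\rho_\chi,\qquad \Omega_\chi=\{w\in W\mid w\chi=\chi,\ w\Phi_\chi^+=\Phi_\chi^+\}.$$
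Let $\Hsc$ be the simply connected cover of the derived group of $H$, and $V(\gamma)$ its simple module of highest weight $\gamma$. If $\chi_\lambda=\pm\chi$, then $\alpha\in\Phi_\chi$ if and only if $\la\lambda+\rho,\alpha^\vee\ra\in\F_p$. In that case $\kappa(\lambda)$ denotes the restricted weight of $\Hsc$ with $\la\kappa(\lambda),\beta^\vee\ra+1=\la\lambda+\rho,\beta^\vee\ra$ in $\k$ for all $\beta\in\Pi_\chi$.

\subsection{Classification of simple objects}
Call $(\lambda,\nu)\in\t^*\times X$ \emph{admissible} if, for every root $\alpha$ with $\la\lambda+\rho,\alpha^\vee\ra\in\F_p$,
\begin{equation}\label{e:adm}
\text{some integer strictly between $0$ and $\la\nu,\alpha^\vee\ra$ has image $\la\lambda+\rho,\alpha^\vee\ra$ in $\k$.}
\end{equation}
The group $W$ acts on admissible pairs by $w(\lambda,\nu)=(w\bullet\lambda,w\nu)$. Write $\chi=\chi_\lambda$. An admissible pair is \emph{dominant} if $\la\nu,\beta^\vee\ra>0$ for all $\beta\in\Phi_\chi^+$; every orbit contains such a pair. Define $\lambda'\in\t^*$ and a weight $\gamma$ of $\Hsc$ by
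\begin{equation}\label{e:gamma}
\lambda'=\bar\nu-\lambda-\overline{2\rho},\qquad
\la\nu,\beta^\vee\ra=\la\kappa(\lambda)+\kappa(\lambda')+p\gamma,\beta^\vee\ra+2\quad(\beta\in\Pi_\chi).
\end{equation}
A nonzero vector $m\in M_\chi$ is \emph{primitive of type $(\lambda,\nu)$} if it is fixed by $N\cap H$, has $T$-weight $\nu-2\rho+p\sigma_\chi$, and satisfies $\n m=m\n=0$ and $hm=\lambda(h)m$ for $h\in\t$.

\begin{Theorem}\label{T:main}
Let $G$ be any connected reductive group over $\k$. There is a bijection $(\lambda,\nu)\mapsto M(\lambda,\nu)$ from the $W$-orbits of admissible pairs to the isomorphism classes of simple objects in $\HC^GU(\g)$. For $(\lambda,\nu)$ dominant, $\chi=\chi_\lambda$ and $\O=G\chi$, it has the following properties.
\begin{enumerate}
\item $M(\lambda,\nu)$ lies in $\HC^G_\O U(\g)$. It is the only simple object whose fibre at $\chi$ contains a primitive vector of type $(\lambda,\nu)$.
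\item Its left and right central characters are $\zeta_\lambda$ and $\zeta_{\lambda-\bar\nu}$.
\item It is a vector bundle on $\O^{(1)}$ of rank
$$|\Omega_\chi:\operatorname{Stab}_W(\lambda,\nu)|\cdot p^{\dim\O}\cdot\dim V(\kappa(\lambda))\cdot\dim V(\kappa(\lambda'))\cdot\dim V(\gamma).$$
\end{enumerate}
\end{Theorem}

The parameters involve no choice of orbit representatives or of twisting characters, so they have the form anticipated in \cite{GTW}. The classification in \cite{GTW} is obtained from an equivalence $\HC^G_\O U(\g)\simeq\HC_0^{G^\chi}U(\g^\chi)$, where $\g^\chi=\Lie G^\chi$. Our second theorem describes what becomes of that equivalence in general.

\begin{Theorem}\label{T:equiv}
Let $G$ be any connected reductive group over $\k$. Let $\chi\in\t^*$, $\O=G\chi$ and $d=\frac12\dim\O$.
\begin{enumerate}
\item $U_\chi(\g)\cong\Mat_{p^d}(U_0(\g^\chi))$.
\item $\HC^G_\O U(\g)$ is equivalent to the category of equivariant objects for an action of the $p$-group $\Omega_\chi\cong G^\chi/H$ on $\HC_0^HU(\g^\chi)$. In particular, $\HC^G_\O U(\g)\simeq\HC_0^{G^\chi}U(\g^\chi)$ whenever $G^\chi$ is connected.
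\item There are $G$ and $\chi$, with $p=2$, for which $\HC^G_\O U(\g)\not\simeq\HC_0^{G^\chi}U(\g^\chi)$.
\end{enumerate}
\end{Theorem}

For example, if $G$ has type $E_8$, $p=5$ and $\Phi_\chi$ has type $A_4+A_4$, then $U_\chi(\g)$ has a module of dimension $5^{100}$, although $\g^\chi$ lies in no proper parabolic subalgebra.

\subsection{Methods and remaining questions}
In place of parabolic induction we use a comparison theorem (Theorem~\ref{T:comparison}). It says that modular category $\cO$, deformed to mixed characteristic, depends only on its integral roots. Describing a deformed category by codimension one data goes back to Soergel \cite{So}, Andersen--Jantzen--Soergel \cite{AJS} and Fiebig \cite{Fi}. Whittaker functors serve as Soergel's functor in \cite{Ba}, and lattices with a generic grading appear in \cite{Ab}. Modular category $\cO$ is studied in \cite{Lo} for $p$ above the Coxeter number. The input that makes these ideas work for every $p$ is Lemma~\ref{L:whit}.

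Section~\ref{S:morita} uses a description of a Steinberg block by vector bundles, as in Situ's work on quantum groups \cite{Si}, and de-equivariantisation in the spirit of \cite{AG}. The descent in Section~\ref{ss:descent}, and the factorisation argument in Proposition~\ref{P:connected}, follow \cite{GTW}. Theorem~\ref{T:main} does not depend on Section~\ref{S:morita}.

We compute the action in Theorem~\ref{T:equiv}(2) only on isomorphism classes of simple objects. In particular, we do not decide whether part (3) has an analogue for odd $p$.

\section{Preliminaries}

This section collects the facts about coadjoint orbits and highest weight modules that we need in arbitrary characteristic.

\subsection{Conventions}
Stabilisers are scheme-theoretic, and $K_1$ is the Frobenius kernel of a group $K$. We write $\g=\n^-\oplus\t\oplus\n$, with Chevalley root vectors $e_\alpha,f_\alpha$ for $\alpha\in\Phi^+$. The height of $\nu\in X$ is $\hgt\nu=\sum_{\alpha\in\Phi^+}\la\nu,\alpha^\vee\ra$. For $\chi\in\t^*$ we put $\h=\g^\chi$, $B^\chi=B\cap H$ and $N^\chi=N\cap H$. We also fix an $\F_p$-linear retraction $\pi:\k\to\F_p$.

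\subsection{Closed coadjoint orbits}

\begin{Lemma}\label{L:orbits}
\begin{enumerate}
\item The closed orbits in $\g^*$ are the $G\chi$ with $\chi\in\t^*$, and $G\chi\cap\t^*=W\chi$.
\item $G^\chi$ is smooth, and $H$ is reductive with root system $\Phi_\chi$. The stabiliser of $\chi$ in $B$ is $B^\chi$.
\item $G^\chi/H\cong\Omega_\chi$, and this is a $p$-group.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first claim in (1) is \cite[Theorem~1.1(i)]{ST}, which builds on \cite{KW2}. The second follows from the conjugacy of maximal tori in $G^\chi$.

The root subgroup for $\alpha$ changes $\chi$ only on $\g_{-\alpha}$, and it does so by a linear function proportional to $\chi(h_\alpha)$. So $\Lie G^\chi=\t\oplus\bigoplus_{\alpha\in\Phi_\chi}\g_\alpha$, and $G^\chi$ contains $T$ and the corresponding root subgroups. This proves smoothness, and the same argument applies to $B$. The orbit is affine, so $H$ is reductive \cite{Ri}.

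The isomorphism in (3) follows from the conjugacy of pairs $T\subseteq B^\chi$ in $H$. For the last claim (compare \cite{St}), let $w\in\Omega_\chi$ have order prime to $p$. Then $\chi\in(X\otimes\k)^w=X^w\otimes\k$. Now $w$ is a product of reflections $s_\alpha$ fixing $X^w$ pointwise, and each such $\alpha$ lies in $\Phi_\chi$. So $w$ lies in the Weyl group of $\Phi_\chi$ and preserves $\Phi_\chi^+$. Hence $w=1$.
\end{proof}

\begin{Lemma}\label{L:shift}
There is $\epsilon\in X$ with $\la\epsilon,\beta^\vee\ra\equiv\la\rho-\rho_\chi,\beta^\vee\ra \pmod p$ for all $\beta\in\Phi_\chi$.
\end{Lemma}

\begin{proof}
For odd $p$ take $\epsilon=\frac{p+1}2\sigma_\chi$. Let $p=2$; we find $\epsilon$ in $\Z\Phi$. The system $\Phi_\chi$ is cut out by finitely many conditions ``$\la x,\alpha^\vee\ra$ is even'', with $x\in X$. By induction we may assume that there is only one condition, and that $\Phi$ is irreducible. Changing the positive systems of $\Phi$ and $\Phi_\chi$ changes $\rho$ and $\rho_\chi$ by elements of $\Z\Phi$, so we may choose them freely and independently.

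By \cite{BdS} we can arrange one of two cases. Either a base of $\Phi_\chi^\vee$ consists of simple coroots of $\Phi$, or it consists of simple coroots together with $-\theta$, where $\theta$ is the highest coroot and $\Phi$ is not of type $A$. The weight $\rho-\rho_\chi$ vanishes on the simple coroots in this base. In the second case its value on $-\theta$ is minus the Coxeter number, which is even. So $\epsilon=0$ works for these positive systems.
\end{proof}

\subsection{Simple modules and central characters}\label{ss:hw}
Let $\chi=\chi_\lambda$. The baby Verma module $Z(\lambda)=U_\chi(\g)\otimes_{U_\chi(\b)}\k_\lambda$ is $B^\chi$-equivariant, with its generator fixed. It is free of rank one over the local algebra $U_0(\n^-)$. So it has a unique simple quotient $L(\lambda)$, which is also $B^\chi$-equivariant. Let $c_\lambda$ be the $T$-character of $L(\lambda)$; its highest term is $e^0$.

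Every simple $U_\chi(\g)$-module $L$ is of this form, and so $\dim L/\n^-L=1$. Applying this to $L^*$ and to other Borel subgroups, we see that $L^{\n'}$ is a line whenever $\n'$ is the nilradical of a Borel subgroup containing $T$. In particular the $L(\lambda)$ are pairwise non-isomorphic.

An element $z\in U(\g)^G$ lies in $z_0+\n U(\g)\n^-$ for some $z_0\in U(\t)$. The lowest weight vector of $Z(\mu)$ has $\t$-weight $\mu+\overline{2\rho}$, and therefore $z_0(\mu+\overline{2\rho})=\zeta_\mu(z)$. So for a vector $m$ in a right module,
\begin{equation}\label{e:right}
m\n=0\ \text{ and }\ mh=(\mu+\overline{2\rho})(h)\,m\ \ (h\in\t)\quad\Longrightarrow\quad mz=\zeta_\mu(z)m.
\end{equation}

\subsection{Descent}\label{ss:descent}

\begin{Lemma}\label{L:descent}
Let $K$ be $G$ or $B$, let $\chi\in\t^*$, and let $I\subseteq Z_p(\g)$ be the ideal of $(K\chi)^{(1)}$. The finitely generated $K$-equivariant $U(\g)$-modules killed by $I$ are vector bundles on $(K\chi)^{(1)}$. The functor $M\mapsto M_\chi$ is an equivalence from this category to that of finite-dimensional $K_1K^\chi$-equivariant $U_\chi(\g)$-modules.
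\end{Lemma}

\begin{proof}
The orbit $K\chi$ is closed; for $K=B$ it is an orbit of the unipotent group $N$. By Lemma~\ref{L:orbits}(2) we have $(K\chi)^{(1)}\cong K/K_1K^\chi$. Taking the fibre is a tensor equivalence from equivariant coherent sheaves on this affine variety to finite-dimensional $K_1K^\chi$-modules \cite[Theorem~2.7]{CPS}. Apply it to modules over the algebra $U(\g)/IU(\g)$.
\end{proof}

For a smooth subgroup $K\subseteq G^\chi$, let $\cF_\chi(K)$ be the category of finite-dimensional $U_\chi(\g)$-bimodules with a $K$-action satisfying (HC1), and satisfying (HC2) for $x\in\Lie K$.

\begin{Corollary}\label{C:descent}
Each simple Harish-Chandra bimodule lies in $\HC^G_\O U(\g)$ for a unique closed orbit $\O$. For $\chi\in\O\cap\t^*$, the functor $M\mapsto M_\chi$ is an equivalence $\HC^G_\O U(\g)\to\cF_\chi(G^\chi)$.
\end{Corollary}

\begin{proof}
The support of a simple object $M$ contains a closed orbit $\O^{(1)}$, with ideal $I$ say. By Nakayama's lemma $IM$ is a proper subobject, so $IM=0$.

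By (HC2), a Harish-Chandra bimodule is the same as a finitely generated $G$-equivariant left module. So Lemma~\ref{L:descent} applies. An action of $G_1G^\chi$ consists of a restricted $\g$-action and a compatible $G^\chi$-action which agree on $\g^\chi$. The left action minus this restricted action is a commuting right action with $p$-character $\chi$, and this construction is reversible, as in \cite[Theorem~5.5]{GTW}.
\end{proof}

\section{Category $\cO$ and the integral root system}\label{S:O}

Fix $\lambda\in\t^*$ and put $\chi=\chi_\lambda$. In this section we attach a deformed category $\cO$ to each of $\Psi=\Phi$ and $\Psi=\Phi_\chi$, and we prove that the two categories are equivalent.

\subsection{The deformed categories}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $\Phi$, and let $R$ be the ring of power series in $x_1,\dots,x_r$ over the Witt vectors of $\k$. Write $\m$ for its maximal ideal and $\bar R=R/pR$. Let $\Q$ and $\bar\Q$ be the fraction fields of $R$ and $\bar R$. Define $\xi:\Z\Phi^\vee\to R$ by letting $\xi(\alpha_i^\vee)$ be $x_i$ plus a Witt vector lifting $\la\lambda+\rho,\alpha_i^\vee\ra$.

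Coroots are primitive in $\Z\Phi^\vee$, and positive coroots are pairwise non-proportional. This gives the following property, which is all that this section uses about $\xi$.
\begin{itemize}
\item[$(*)$] Let $\alpha\in\Phi^+$ and $m\in\Z$. If $\xi(\alpha^\vee)-m$ is not a unit, then $\alpha\in\Phi_\chi$, and this element generates a prime ideal $\p_{\alpha,m}$ which does not contain $p$. Distinct pairs $(\alpha,m)$ give distinct primes.
\end{itemize}

Let $G_\Psi\supseteq B_\Psi=TN_\Psi$ be the split reductive group over $\Z$ with character lattice $X$ and roots $\Psi$, together with its Borel subgroup. Let $\s=\n^-\oplus\Z\Psi^\vee\oplus\n$ be the Lie ring of the simply connected cover of its derived group. (In this section $\n$ and $\n^-$ refer to $\Psi$.) The subring of $U(\s\otimes\mathbb Q)$ generated by $\s$ and the divided powers $e_\alpha^{(n)}$ is
$$\mathfrak U=U(\n^-)\otimes U(\Z\Psi^\vee)\otimes\operatorname{Dist}(N_\Psi).$$
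Indeed, the right hand side is closed under multiplication because $U(\s)$ is stable under each $(\operatorname{ad}e_\alpha)^n/n!$.

Let $A$ be a Noetherian local $R$-algebra. We consider $X$-graded $\mathfrak U\otimes A$-modules $M$ whose degrees have height bounded above, and on which $h\in\Z\Psi^\vee$ acts in degree $\nu$ by $\xi(h)+\la\nu-\rho_\Psi,h\ra$. Here $\rho_\Psi$ is $\rho$ or $\rho_\chi$. Such a module carries a compatible action of $B_\Psi$, with $T$ acting through the grading. The finitely generated ones form an abelian category $\cO_A^\Psi$. A homogeneous vector is \emph{singular} if it is killed by all $e_\alpha^{(n)}$ with $n\ge1$.

The Verma module $\Delta_A(\nu)$ is free over $U(\n^-)\otimes A$ on a singular vector of degree $\nu$. A module $M$ has a finite Verma flag if and only if it is graded free of finite rank over $U(\n^-)\otimes A$. In that case the submodules $M_{\ge c}$ generated by the degrees of height at least $c$ filter $M$, and the layers are direct sums of Verma modules.

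Let $\cO_A^{\Psi,\le c}$ consist of the modules with all degrees of height at most $c$. On it, the functor $M\mapsto M_\mu$ is represented by a module induced from a truncation of $\operatorname{Dist}(N_\Psi)$. So this subcategory has enough projectives, and they have Verma flags.

Define $\nabla_A(\nu)$ by $\Hom(M,\nabla_A(\nu))=\Hom_A((M/\n^-M)_\nu,A)$. In degree $\nu-\eta$, the canonical map $\Delta_A(\nu)\to\nabla_A(\nu)$ has determinant
\begin{equation}\label{e:det}
\pm\prod_{\alpha\in\Psi^+}\prod_{n\ge1}\big(\xi(\alpha^\vee)+\la\nu,\alpha^\vee\ra-n\big)^{\mathcal P(\eta-n\alpha)},
\end{equation}
where $\mathcal P$ is Kostant's partition function. Up to a constant this is Shapovalov's formula \cite[\S5.8]{Hu}. The constant is $\pm1$. Indeed, the top degree term of the determinant is the product of the leading terms of the diagonal entries \cite[\S5.9]{Hu}, and pairing $\prod e_\alpha^{(a_\alpha)}$ with $\prod f_\alpha^{a_\alpha}$ gives leading term $\pm\prod\xi(\alpha^\vee)^{a_\alpha}$.

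\begin{Lemma}\label{L:generic}
Let $A$ be $\Q$, $R_{(p)}$ or $\bar\Q$. Every module with a Verma flag over $A$ is a direct sum of Verma modules, and $\Hom(\Delta_A(\mu),\Delta_A(\nu))=0$ for $\mu\ne\nu$.
\end{Lemma}

\begin{proof}
By $(*)$ and \eqref{e:det} we have $\Delta_A(\nu)\cong\nabla_A(\nu)$. This gives the second claim. If $\nu$ has maximal height in $M$, it also provides a retraction onto the first term $\Delta_A(\nu)$ of a flag. The first claim follows by induction.
\end{proof}

\subsection{Whittaker coinvariants}
Let $\psi:U(\n^-)\to\Z$ be the ring homomorphism sending $f_\alpha$ to $1$ if $\alpha$ is simple in $\Psi^+$, and to $0$ otherwise. Put $\V M=M/(\ker\psi)M$. This functor is right exact, and it is exact on modules with Verma flags. We have $\V\Delta_A(\nu)=A$ and $\V(M\otimes_AE)=\V M\otimes_AE$.

\begin{Lemma}\label{L:whit}
Let $M$ have a Verma flag over $A$, and let $E$ be any $A$-module. A nonzero singular vector of $M\otimes_AE$ has nonzero image in $\V M\otimes_AE$. Consequently, so does any nonzero submodule.
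\end{Lemma}

\begin{proof}
The last claim follows from the first on taking a vector of maximal height.

{\it Step 1:} We show that an $N_\Psi$-invariant weight vector $u\ne0$ in $S(\s_\k/\b_\k)$ is a multiple of a monomial in the simple $f_\alpha$. Here $\b_\k$ is the Borel subalgebra of $\s_\k$.

The simple $f_\alpha$ are invariant, so we may assume that none of them divides $u$. Let $-\eta$ be the weight of $u$. For each simple $\alpha$, the quotient $S(\s_\k/\b_\k)/(f_\alpha)$ is a module for the minimal parabolic subgroup attached to $\alpha$. The image of $u$ there is a nonzero $B_\Psi$-eigenvector, so $\la-\eta,\alpha^\vee\ra\ge0$. Thus $-\eta$ is dominant. Since $\eta$ is a sum of positive roots, $\eta=0$ and $u$ is constant.

{\it Step 2:} Let $uv\in\Delta_\k(\nu)$ be a nonzero singular vector, where $v$ is the generator and $u\in U(\n^-)\otimes\k$. The PBW filtration of $\Delta_\k(\nu)$ is $N_\Psi$-stable, with associated graded $S(\s_\k/\b_\k)$. By Step~1, the symbol of $u$ is a nonzero multiple of a monomial in the simple $f_\alpha$. Every other PBW monomial of the same weight involves a non-simple root and is killed by $\psi$. So $\psi(u)\ne0$.

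{\it Step 3:} Consider the map of finite free $R$-modules
$$(\psi,\ e_\alpha^{(n)}):\Delta_R(\nu)_\mu\longrightarrow R\oplus\bigoplus_{\alpha\in\Psi^+,\ n\ge1}\Delta_R(\nu)_{\mu+n\alpha}.$$
By Step 2 it is injective modulo $\m$. So it is split injective, and it stays injective after tensoring with $E$. This proves the lemma for Verma modules. The general case follows by induction on the length of a flag.
\end{proof}

Let $A$ be $R$, $\bar R$, or the localisation $R_\p$ at a prime of height one, and let $A'$ be its fraction field. A \emph{graded lattice} is a finite free $A$-module $\Lambda$ with a grading $\Lambda\otimes A'=\bigoplus_{\nu\in X}\Lambda^\nu$. Morphisms are the $A$-linear maps that respect the gradings. Let $\gr\Lambda$ be the associated graded module for the filtration by the submodules $\Lambda\cap\bigoplus_{\hgt\nu\ge c}\Lambda^\nu$.

If $M$ has a Verma flag, then Lemma~\ref{L:generic} makes $\V M$ a graded lattice. Its filtration is given by the $\V(M_{\ge c})$, so there is a natural isomorphism
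\begin{equation}\label{e:gr}
\gr\V M\cong M/\n^-M.
\end{equation}

\begin{Proposition}\label{P:ff}
The functor $\V$, from modules with a Verma flag over $A$ to graded lattices, is fully faithful.
\end{Proposition}

\begin{proof}
By Lemma~\ref{L:generic}, a morphism of graded lattices $\V M\to\V M'$ comes from a unique morphism $M\otimes A'\to M'\otimes A'$. The image of $M$ in $M'\otimes A'/A$ is a submodule which maps to zero in $\V M'\otimes A'/A$. By Lemma~\ref{L:whit} it is zero.
\end{proof}

\subsection{The comparison theorem}
Let $M$ have a Verma flag over $R$, all of whose highest weights have height greater than $\hgt\mu$. Put $\Lambda=\V M$. For an $R$-module $E$, let $\Sigma_\mu(M,E)\subseteq\Lambda\otimes E$ be the image of the singular vectors of degree $\mu$ in $M\otimes E$. By Lemma~\ref{L:whit} it is isomorphic to $\Hom(\Delta_R(\mu),M\otimes E)$.

\begin{Proposition}\label{P:ext}
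The class of $x\in\Lambda\otimes\Q$ lies in $\Sigma_\mu(M,\Q/R)$ if and only if the following hold for every prime $\p$ of height one.
\begin{enumerate}
\item If $\p=\p_{\beta,m}$ and $n:=-m-\la\mu,\beta^\vee\ra>0$, then $x\in\Lambda_\p+\p^{-1}(\Lambda_\p\cap\Lambda^{\mu+n\beta})$.
\item Otherwise $x\in\Lambda_\p$.
\end{enumerate}
In particular, $\Sigma_\mu(M,\Q/R)$ depends only on $\mu$ and the graded lattice $\Lambda$, and not on $\Psi$.
\end{Proposition}

\begin{proof}
{\it Step 1: reduction to height one.} Since $R$ is normal, $\Q/R$ embeds in $E=\bigoplus_\p\Q/R_\p$. Let $E'$ be the cokernel. Suppose that the class of $x$ is the image of a singular vector $y\in M\otimes E$. The image of $y$ in $M\otimes E'$ is singular and vanishes in $\Lambda\otimes E'$. By Lemma~\ref{L:whit} it is zero, so $y\in M\otimes\Q/R$. It therefore suffices to compute $\Sigma_\mu(M,\Q/R_\p)$ for each $\p$.

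{\it Step 2: Verma modules.} Suppose that $\Sigma_\mu(\Delta_R(\nu),\Q/R_\p)\ne0$, where $\nu\ne\mu$. Then the Verma module over the residue field of $\p$ has a nonzero singular vector of degree $\mu$. By \eqref{e:det}, $\p=\p_{\beta,m}$ for some $(\beta,m)$. By $(*)$, the residue field has characteristic zero, and $\beta$ is the only positive root for which $\xi(\beta^\vee)$ becomes an integer there. The BGG theorem says that a nonzero map between Verma modules forces their highest weights to be strongly linked \cite[Theorem~5.1]{Hu}. Hence we are in case (1), and $\nu=\mu+n\beta$.

Conversely, let $\nu=\mu+n\beta$ as in (1). The determinant \eqref{e:det} has $\p$-adic valuation $1$ in degree $\mu$, and valuation $0$ in all degrees of greater height. So the kernel of $\Delta_R(\nu)\otimes\Q/R_\p\to\nabla_R(\nu)\otimes\Q/R_\p$ has length one in degree $\mu$, and in that degree it consists exactly of the singular vectors. Thus $\Sigma_\mu(\Delta_R(\nu),\Q/R_\p)=\p^{-1}R_\p/R_\p$.

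{\it Step 3: the general case.} By left exactness and Step 2, $\Sigma_\mu(M,\Q/R_\p)$ is zero in case (2). In case (1) its length is at most $\dim\Lambda^\nu$, where $\nu=\mu+n\beta$. By Proposition~\ref{P:ff}, each element of $\Lambda_\p\cap\Lambda^\nu$ defines a morphism $\Delta_{R_\p}(\nu)\to M_\p$. So $\Sigma_\mu(M,\Q/R_\p)$ contains the image of $\p^{-1}(\Lambda_\p\cap\Lambda^\nu)$. This image has length $\dim\Lambda^\nu$, and equality follows.
\end{proof}

\begin{Theorem}\label{T:comparison}
There is an $R$-linear equivalence $\Theta:\cO_R^\Phi\to\cO_R^{\Phi_\chi}$ with $\Theta\Delta_R(\nu)\cong\Delta_R(\nu)$ for all $\nu$. There is also a natural isomorphism $\V\Theta\cong\V$. On modules with a Verma flag over $R$ or over $\bar R$, it is an isomorphism of graded lattices.
\end{Theorem}

\begin{proof}
{\it Step 1:} We show that the modules with a Verma flag over $R$ give the same graded lattices for both choices of $\Psi$.

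Let $M$ be such a module, and let $c$ be the least height of a highest weight in its flag. Then $M$ is an extension of a sum $\bigoplus_i\Delta_R(\mu_i)$, with $\hgt\mu_i=c$, by $M'=M_{\ge c+1}$. The extension splits uniquely over $\Q$. So there are morphisms $\phi_i:\Delta_R(\mu_i)\to M'\otimes\Q/R$ such that
$$M=\Big\{(y,(y_i))\in (M'\otimes\Q)\oplus\bigoplus_i\Delta_R(\mu_i)\ \Big|\ y+M'=\sum_i\phi_i(y_i)\Big\}.$$
Conversely, every family $(\phi_i)$ defines an extension in this way. The lattice $\V M$ is given by the same formula in terms of $\V M'$ and the corresponding elements of $\Sigma_{\mu_i}(M',\Q/R)$. By induction, $\V M'$ also comes from a module for the other root system. By Proposition~\ref{P:ext}, so does $\V M$.

{\it Step 2:} Step 1 and Proposition~\ref{P:ff} give an $R$-linear equivalence $\Theta$ between the categories of modules with a Verma flag. It commutes with $\V$ and preserves Verma modules. By \eqref{e:gr} it commutes with $M\mapsto M/\n^-M$. On graded free $U(\n^-)\otimes R$-modules this last functor detects surjections and short exact sequences. So $\Theta$ and its inverse preserve both.

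A module with a Verma flag in $\cO_R^{\Psi,\le c}$ is projective there if and only if every surjection onto it from another such module splits. Hence $\Theta$ matches the projective objects of the two truncated categories, and therefore induces an equivalence between these categories. By exactness, that equivalence agrees with $\Theta$ on Verma flags. These equivalences are compatible as $c$ grows, so together they extend $\Theta$ to $\cO^\Phi_R$.

{\it Step 3:} The isomorphism $\V\Theta\cong\V$ extends to all modules by right exactness. A module with a Verma flag over $\bar R$ is a quotient of a module $P$ with a Verma flag over $R$. By Lemma~\ref{L:generic}, its grading is induced from that of $\V P\otimes R_{(p)}$. So the gradings are respected over $\bar R$ as well.
\end{proof}

\section{Simple modules and the connected stabiliser}\label{S:connected}

We now specialise to $\k$. We obtain the character of $L(\lambda)$, and we use it to list the simple objects of $\cF_\chi(H)$.

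\subsection{A character formula}\label{ss:char}
Make each $M\in\cO^\Phi_\k$ a $\g$-module by letting $\t$ act on $M_\nu$ through $\lambda+\bar\nu$. Then $\cO_\k^\Phi$ becomes the category of finitely generated $B$-equivariant $U(\g)$-modules on which the differential of the $B$-action is $x\mapsto x-\lambda(x)$. Let $\cB$ be the subcategory of modules killed by the ideal of $(B\chi)^{(1)}$. Lemma~\ref{L:descent} identifies $\cB$ with the category of finite-dimensional $B^\chi$-equivariant $U_\chi(\g)$-modules on which the differential of the $B^\chi$-action is $x\mapsto x-\lambda(x)$.

Let $\mathsf L(\nu)$ be the simple quotient of $\Delta_\k(\nu)$. The module $L(\lambda+\bar\nu)$, graded with top degree $\nu$, is a simple object of $\cB$. It must therefore be the fibre of $\mathsf L(\nu)$. The torus contracts the smooth variety $B\chi$ to $\chi$, and the tangent weights at $\chi$ are $\Phi^+\setminus\Phi_\chi$. Hence
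\begin{equation}\label{e:chL}
\ch\mathsf L(\nu)=e^\nu c_{\lambda+\bar\nu}\prod_{\alpha\in\Phi^+\setminus\Phi_\chi}(1-e^{-p\alpha})^{-1}.
\end{equation}

Now view $\lambda$ as a $\k$-valued function on cocharacters, and put $\lambda_H=\pi\circ\lambda+\bar\epsilon\in X/pX$, with $\epsilon$ as in Lemma~\ref{L:shift}. Then $\la\lambda_H+\rho_\chi,\beta^\vee\ra=\la\lambda+\rho,\beta^\vee\ra$ for $\beta\in\Phi_\chi$. Choose any identification of $H$ with $G_{\Phi_\chi}$ over $\k$ which is the identity on $T$. It identifies $\cO_\k^{\Phi_\chi}$ with the category just described, with $(H,\lambda_H,0)$ in place of $(G,\lambda,\chi)$. We write $\cB_H$ for the corresponding subcategory. Its objects are restricted $\h$-modules.

\begin{Theorem}\label{T:char}
For every $\lambda\in\t^*$, with $\chi=\chi_\lambda$, we have
$$c_\lambda=e^{-\kappa(\lambda)}\ch V(\kappa(\lambda))\prod_{\alpha\in\Phi^+\setminus\Phi_\chi}\frac{1-e^{-p\alpha}}{1-e^{-\alpha}}.$$
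\end{Theorem}

\begin{proof}
The equivalence $\Theta$ restricts to $\cO_\k^\Phi\simeq\cO_\k^{\Phi_\chi}$, and it preserves the modules $\Delta_\k(\nu)$ and $\mathsf L(\nu)$. So it preserves the unitriangular matrix of multiplicities $[\Delta_\k(\nu):\mathsf L(\mu)]$. Inverting this matrix, we find that $\ch\mathsf L(0)\prod_{\alpha\in\Psi^+}(1-e^{-\alpha})$ is the same for both choices of $\Psi$.

For $\Psi=\Phi$, apply \eqref{e:chL}. For $\Psi=\Phi_\chi$, the module $\mathsf L(0)$ is the simple restricted $\Lie\Hsc$-module of highest weight $\kappa(\lambda)$. Its character is $e^{-\kappa(\lambda)}\ch V(\kappa(\lambda))$ by Curtis' theorem \cite[II.3.15]{Ja}.
\end{proof}

\subsection{Equivariant structures on simple modules}
Put $\tilde H=\Hsc\rtimes T$. This is a reductive group with derived group $\Hsc$. The multiplication map $\tilde H\to H$ is smooth and surjective, and its kernel is a central torus. Let $\tilde T$ be the preimage of $T$, with character lattice $\tilde X\supseteq X$.

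\begin{Lemma}\label{L:lift}
Let $\chi_\mu=\pm\chi$. Then $L(\mu)$ admits an action of $\tilde H$ which makes it an equivariant $\g$-module. The weights of $L(\mu)^\n$ that arise from such actions are exactly the $\eta\in\tilde X$ with
$$\la\eta,\beta^\vee\ra=\big\la\kappa(\mu)+\tfrac{p-1}2\sigma_\chi,\beta^\vee\big\ra\qquad(\beta\in\Pi_\chi).$$
The differential of the action differs from the action through $\Lie\tilde H\to\g$ by a linear form which vanishes on root spaces.
\end{Lemma}

\begin{proof}
The smooth connected group $H$ acts on $U_{\pm\chi}(\g)$, and it preserves each simple factor of the semisimple quotient. This gives a homomorphism $H\to\mathrm{PGL}(L(\mu))$. It lifts to a representation of $\tilde H$, because the derived group of $\tilde H$ is simply connected. Any two lifts differ by a character of $\tilde H$.

The average of the weights of an $\tilde H$-module is orthogonal to $\Phi_\chi^\vee$. Applying this to the character $e^\eta c_\mu$, and using Theorem~\ref{T:char}, gives the stated condition. The solutions $\eta$ form a single coset of the character group of $\tilde H$, so all of them occur.

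Finally, the difference of the two Lie algebra actions commutes with $\g$ and is $\tilde T$-invariant. Schur's lemma gives the last claim.
\end{proof}

\subsection{Simple objects of $\cF_\chi(H)$}

\begin{Lemma}\label{L:adm}
For any $(\lambda,\nu)\in\t^*\times X$, the weight $\gamma$ in \eqref{e:gamma} is integral. It is dominant if and only if $(\lambda,\nu)$ is a dominant admissible pair.
\end{Lemma}

\begin{proof}
For $\beta\in\Pi_\chi$ put $a_\beta=\la\kappa(\lambda),\beta^\vee\ra+1$ and $b_\beta=\la\kappa(\lambda'),\beta^\vee\ra+1$. These integers lie in $[1,p]$, and $a_\beta+b_\beta\equiv\la\nu,\beta^\vee\ra\pmod p$. So $\gamma$ is integral, and it is dominant exactly when $\la\nu,\beta^\vee\ra>a_\beta$ for all $\beta\in\Pi_\chi$.

These inequalities hold for a dominant admissible pair, since $a_\beta$ is the least positive integer with image $\la\lambda+\rho,\beta^\vee\ra$. Conversely, suppose that they hold. Let $\alpha\in\Phi_\chi^+$, and write $\alpha^\vee=\sum n_\beta\beta^\vee$. Then the integer $\sum n_\beta a_\beta$ satisfies \eqref{e:adm} for $\alpha$, and its negative does so for $-\alpha$.
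\end{proof}

\begin{Proposition}\label{P:connected}
The simple objects of $\cF_\chi(H)$ are in bijection with the dominant admissible pairs $(\lambda,\nu)$ such that $\chi_\lambda=\chi$. The object attached to $(\lambda,\nu)$ is
$$M^\circ(\lambda,\nu)=L(\lambda)\otimes L(\lambda')\otimes E.$$
Here $\g$ acts on the left through the first factor, and on the right through the second factor and the antipode. The group $\tilde H$ acts on all three factors, and $E|_{\Hsc}$ is the Frobenius twist of $V(\gamma)$. Up to scalars, $M^\circ(\lambda,\nu)$ has a unique primitive vector, and this vector has type $(\lambda,\nu)$.
\end{Proposition}

\begin{proof}
Let $M$ be simple. Since $H$ is smooth and connected, it preserves the socle of the bimodule $M$ and each isotypic component of that socle. So $M=L(\lambda)\otimes L(\lambda')\otimes E$ for some $\lambda,\lambda'$ with $\chi_\lambda=\chi$ and $\chi_{\lambda'}=-\chi$, where $E$ is the multiplicity space.

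Fix actions on the first two factors as in Lemma~\ref{L:lift}, with highest weights $\eta_1$ and $\eta_2$. Then $E$ is a simple $\tilde H$-module, of highest weight $\eta_3$ say. By (HC2) and Lemma~\ref{L:lift}, root vectors act on $E$ by zero. Hence $\eta_3$ restricts to $p\gamma$ for a dominant weight $\gamma$ of $\Hsc$.

The vectors killed by $\n$ on both sides and fixed by $N^\chi$ form the tensor product of the three highest weight lines. Define $\nu\in X$ by
\begin{equation}\label{e:top}
\nu-2\rho+p\sigma_\chi=\eta_1+\eta_2+\eta_3.
\end{equation}
Condition (HC2) for $\t$ gives the first equation in \eqref{e:gamma}. Pairing \eqref{e:top} with $\beta^\vee$ and using Lemma~\ref{L:lift} gives the second. So $(\lambda,\nu)$ is dominant and admissible by Lemma~\ref{L:adm}. The pair determines $\lambda'$ and $\eta_3$, and hence it determines $M$.

Conversely, given a dominant admissible pair, define $\lambda'$ by \eqref{e:gamma} and $\eta_3$ by \eqref{e:top}. Then $\eta_3$ restricts to $p\gamma$, with $\gamma$ dominant. Let $E$ be the simple $\tilde H$-module of highest weight $\eta_3$. Root vectors act on $E$ by zero, and $\Lie\tilde T$ acts by scalars. The kernel of $\tilde H\to H$ acts trivially on $L(\lambda)\otimes L(\lambda')\otimes E$, because \eqref{e:top} lies in $X$. The two sides of (HC2) differ by a linear form vanishing on root spaces. On $\t$ this form is $\bar\nu-\overline{2\rho}-\lambda-\lambda'=0$. So we obtain an object of $\cF_\chi(H)$, which is simple because $E$ is.
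\end{proof}

\section{A Friedlander--Parshall equivalence in arbitrary characteristic}\label{S:morita}

In this section we show that $\Theta$ is compatible with tensoring by vector bundles over the $p$-centre. We then deduce parts (1) and (2) of Theorem~\ref{T:equiv}.

\subsection{Equivariant vector bundles}
On a module in $\cO^\Psi_{\bar R}$, each $e_\alpha^p=p!\,e_\alpha^{(p)}$ acts by zero. For $h\in\Z\Psi^\vee$, the element $h^p-h$ acts by $\xi(h)^p-\xi(h)$. So the $p$-centre of $\s\otimes\bar R$ acts through a $B_\Psi$-equivariant quotient
$$C=\bar R[f_\alpha^p\mid\alpha\in\Psi^+].$$
This is a graded local ring. Its graded maximal ideal corresponds to the $p$-character $\chi$ if $\Psi=\Phi$, and to $0$ if $\Psi=\Phi_\chi$.

Let $\cE^\Psi$ be the tensor category of finitely generated projective $C$-modules which are equivariant for $B_\Psi^{(1)}$. Its objects have degrees in $pX$, and it acts on $\cO^\Psi_{\bar R}$ by $\otimes_C$. Put $\omega(E)=E\otimes_C\k$. Every finitely generated $B_\Psi^{(1)}$-equivariant $C$-module is a quotient of some $V\otimes_\k C\in\cE^\Psi$, where $V$ is a finite-dimensional $B^{(1)}_\Psi$-module.

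\begin{Proposition}\label{P:Xi}
There is a tensor equivalence $\Xi:\cE^\Phi\to\cE^{\Phi_\chi}$ together with:
\begin{enumerate}
\item a degree-preserving isomorphism of tensor functors $\omega\,\Xi\cong\omega$;
\item natural isomorphisms $\Theta(E\otimes_CM)\cong\Xi E\otimes_C\Theta M$ for $M\in\cO^\Phi_{\bar R}$, compatible with tensor products in $E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\it Step 1:} Subtracting a homomorphism $\Z\Phi^\vee\to\Z$ from $\xi$ changes neither $C$ nor property $(*)$. Subtract a lift of $\pi\circ(\xi\bmod\m)$. In Steps 1 and 2 we may thus assume that $\xi(\beta^\vee)\in\m$ for all $\beta\in\Phi_\chi$.

Put $\Delta=\Delta_{\bar R}(0)$, which is a finite free $C$-module. The baby Verma module $\Delta\otimes_C\k$ is simple, by Theorem~\ref{T:char} for the simply connected group with root system $\Psi$: the relevant $V(\kappa)$ is the Steinberg module. By the graded Nakayama lemma, $U(\s)\otimes\bar R\to\End_C\Delta$ is surjective.

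Let $M$ have a Verma flag over $\bar R$ with all highest weights in $pX$. By Lemma~\ref{L:generic}, it embeds as an $\s$-module in a sum of copies of $\Delta\otimes\bar\Q$. So it is an $\End_C\Delta$-module. Therefore $M\cong E\otimes_C\Delta$, where $E=\Hom_{U(\s)\otimes\bar R}(\Delta,M)$. The module $E$ is projective over $C$, has degrees in $pX$ and is killed by the differential of the $N_\Psi$-action, so it lies in $\cE^\Psi$. It follows that $E\mapsto E\otimes_C\Delta$ is an equivalence from $\cE^\Psi$ to the category of such modules $M$.

{\it Step 2:} Transporting Lemma~\ref{L:generic} through this equivalence gives
\begin{equation}\label{e:split}
E\otimes\bar\Q=\bigoplus_{\nu\in pX}(C\otimes\bar\Q)\otimes_{\bar\Q}E^\nu,
\end{equation}
where $E^\nu$ is the space of $N_\Psi$-invariants of degree $\nu$. This decomposition is compatible with tensor products. It makes $E(\psi):=E\otimes_{C,\psi}\bar R=\V(E\otimes_C\Delta)$ a graded lattice. By Proposition~\ref{P:ff}, the tensor functor $E\mapsto E(\psi)$ is fully faithful. By Step 1 and Theorem~\ref{T:comparison}, its essential image is the same for both choices of $\Psi$. This defines $\Xi$, together with an isomorphism of tensor functors $(\Xi E)(\psi)\cong E(\psi)$.

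As in \eqref{e:gr}, filtering $E$ by height identifies $\gr E(\psi)$ with $E/(f_\alpha^p\mid\alpha\in\Psi^+)E$, compatibly with tensor products. Reducing modulo $\m$ gives (1).

{\it Step 3:} Return to the original $\xi$, and let $M$ have a Verma flag over $\bar R$. The ring $C$ acts on $\V M$ through $\psi$, so $\V(E\otimes_CM)=E(\psi)\otimes_{\bar R}\V M$. By \eqref{e:split} this is an equality of graded lattices. Hence
$$\V\Theta(E\otimes_CM)\cong E(\psi)\otimes\V M\cong(\Xi E)(\psi)\otimes\V\Theta M=\V(\Xi E\otimes_C\Theta M).$$
Proposition~\ref{P:ff} now gives (2) for such $M$, including the compatibility with tensor products. Both sides of (2) are right exact in $M$, so (2) extends to all of $\cO^\Phi_{\bar R}$.
\end{proof}

\subsection{Passing to the fibre}
We regard objects of $\cB$ and $\cB_H$ as finite-dimensional modules, as in Section~\ref{ss:char}.

\begin{Lemma}\label{L:hom}
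The functor $\Theta$ restricts to an equivalence $\cB\to\cB_H$. For a suitable identification of $H$ with $G_{\Phi_\chi}$, there are $B^\chi$-equivariant isomorphisms
$$\Hom_\g(M,M')\cong\Hom_\h(\Theta M,\Theta M')\qquad(M,M'\in\cB).$$
They are compatible with composition and extend the action of $\Theta$ on morphisms.
\end{Lemma}

\begin{proof}
{\it Step 1:} Let $J\subseteq C$ be the ideal of the closed $B_\Psi$-orbit through the graded maximal ideal. It is the sum of the images of those morphisms $E\to C$ in $\cE^\Psi$ which are killed by $\omega$. The categories $\cB$ and $\cB_H$ consist of the modules killed by $J$. So Proposition~\ref{P:Xi} gives the first claim.

{\it Step 2:} We identify the group functor of tensor automorphisms of $\omega$. On the objects $V\otimes C$, such an automorphism is given by a point $g$ of $B_\Psi^{(1)}$, by Tannaka duality. It is determined by $g$, since every object is a quotient of some $V\otimes C$. Naturality for the maps $V\otimes C\to C$, with $V\subseteq C$, forces $g$ to fix the closed point. So the group is the stabiliser of that point. This is $(B^\chi)^{(1)}$ for $\Psi=\Phi$, and $B_{\Phi_\chi}^{(1)}$ for $\Psi=\Phi_\chi$.

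Proposition~\ref{P:Xi}(1) therefore yields an isomorphism $\phi:B^\chi\to B_{\Phi_\chi}$ which is the identity on $T$, and for which $\omega\,\Xi\cong\omega$ is equivariant. It maps each simple root subgroup onto the corresponding one, and these subgroups generate $B^\chi$ together with $T$. By the isomorphism theorem for reductive groups, $\phi$ extends to an isomorphism $H\to G_{\Phi_\chi}$. We use this identification.

{\it Step 3:} For $M,M'\in\cB$, the space $\Hom_\g(M,M')$ is a $(B^\chi)^{(1)}$-module. By Lemma~\ref{L:descent},
$$\Hom_{\cO}(E\otimes_CM,M')=\Hom_{B^\chi}\big(\omega E,\Hom_\g(M,M')\big),$$
and likewise for $H$. So Proposition~\ref{P:Xi}(2) shows that $\Hom_\g(M,M')$ and $\Hom_\h(\Theta M,\Theta M')$ define isomorphic functors $E\mapsto\Hom_{B^\chi}(\omega E,-)$.

A finite-dimensional $(B^\chi)^{(1)}$-module corresponds by descent to an equivariant $C/J$-module. Every finitely generated equivariant $C$-module has a presentation by objects of $\cE^\Phi$. Hence, by Yoneda's lemma, the isomorphism of functors comes from a unique isomorphism of modules.

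The composite of $E\otimes M\to M'$ and $E'\otimes M'\to M''$ is a map $E'\otimes E\otimes M\to M''$. Taking $E$ and $E'$ whose fibres surject onto the two $\Hom$ spaces gives compatibility with composition. Taking $E=C$ gives the last claim.
\end{proof}

\subsection{The Morita equivalence}

\begin{proof}[Proof of Theorem~\ref{T:equiv}(1) and (2)]
{\it Step 1: a progenerator.} Regard the Steinberg module of $\Hsc$ as a $B^\chi$-module of highest weight $0$. Let $S$ be the direct sum of its twists by a set of representatives for $X/pX$. Then $S$ is a free module over $U_0(\b^\chi)$, where $\b^\chi=\Lie B^\chi$. Hence
$$P=U_\chi(\g)\otimes_{U_\chi(\b^\chi)}(S\otimes\k_\lambda)$$
is an object of $\cB$ and a projective generator for $U_\chi(\g)$. Let $P'\in\cB_H$ be the analogous object for $H$.

The evaluation map $\Hom_\h(P',\Theta P)\otimes P'\to\Theta P$ is a surjection in $\cB_H$. The corresponding surjection onto $P$ splits over $\g$. By Lemma~\ref{L:hom} the evaluation map splits over $\h$, so $\Theta P$ is projective over $U_0(\h)$. Every simple $U_0(\h)$-module is of the form $\Theta L$ with $L\in\cB$ simple, so $\Theta P$ is also a generator.

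Thus $U_\chi(\g)$ and $U_0(\h)$ are both Morita equivalent to the opposite of $D:=\End_\g P\cong\End_\h\Theta P$. The resulting equivalence sends each $M\in\cB$ to $\Theta M$. By Theorem~\ref{T:char} it divides the dimension of every simple module by $p^d$. This proves (1).

{\it Step 2: bimodules equivariant for $B^\chi$.} By Morita theory, $M\mapsto\Hom_\g(P,M\otimes_{U_\chi(\g)}P)$ is an equivalence between $B^\chi$-equivariant bimodules for the two algebras. For $x\in\b^\chi$, the difference of the two sides of (HC2) is a bimodule endomorphism of $M$. The equivalence carries it to the differential of the $B^\chi$-action at $x$. So $\cF_\chi(B^\chi)$ corresponds to the category of $(B^\chi)^{(1)}$-equivariant bimodules.

The same holds for $H$ and $\Theta P$. By Lemma~\ref{L:hom} we obtain an equivalence between $\cF_\chi(B^\chi)$ and its analogue $\cF_0^H(B^\chi)$ for the pair $(H,0)$. For $L_1,L_2\in\cB$ and a $(B^\chi)^{(1)}$-module $E'$, it sends
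\begin{equation}\label{e:image}
L_1\otimes L_2^*\otimes E'\longmapsto\Theta L_1\otimes(\Theta L_2)^*\otimes E'.
\end{equation}

{\it Step 3: from $B^\chi$ to $H$.} Restriction from $H$ to $B^\chi$ is fully faithful and bijective on $\operatorname{Ext}^1$ \cite[II.4.7]{Ja}. Suppose that the $B^\chi$-action on an object of $\cF_\chi(B^\chi)$ extends to $H$. Then (HC1) holds for $H$ by full faithfulness, and (HC2) follows because the conjugates of $\b^\chi$ span $\h$. So $\cF_\chi(H)$ is a full subcategory of $\cF_\chi(B^\chi)$, closed under extensions. The same is true of $\HC_0^HU(\h)\subseteq\cF^H_0(B^\chi)$. To match these two subcategories, it is enough to treat their simple objects.

By Proposition~\ref{P:connected}, a simple object of $\cF_\chi(H)$ is a tensor product of three $\tilde H$-modules. On the preimage of $B^\chi$ it takes the form
$$(L_1\otimes\k_{\eta_1})\otimes(L_2\otimes\k_{\eta_2})^*\otimes E,$$
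with $L_1,L_2\in\cB$ simple and $\eta_1,\eta_2\in\tilde X$. Choose $\delta\in\tilde X$ which agrees with $\frac{p-1}2\sigma_\chi$ on $\Phi_\chi^\vee$. By \eqref{e:image}, the image of this object is
$$(\Theta L_1\otimes\k_{\eta_1-\delta})\otimes(\Theta L_2\otimes\k_{\eta_2-\delta})^*\otimes E.$$
The modules $L_i$ and $\Theta L_i$ have the same top degree and the same weight $\kappa$. So Lemma~\ref{L:lift}, applied to $(G,\chi)$ and to $(H,0)$, shows that each factor extends to $\tilde H$. The kernel of $\tilde H\to H$ acts trivially on the product, so the image lies in $\HC_0^HU(\h)$. The same argument works in the other direction. Hence
\begin{equation}\label{e:Gamma}
\cF_\chi(H)\simeq\HC_0^HU(\h).
\end{equation}

Finally, $G^\chi/H$ acts on $\cF_\chi(H)$ by transport of structure, and the equivariant objects for this action form $\cF_\chi(G^\chi)$. So (2) follows from \eqref{e:Gamma}, Corollary~\ref{C:descent} and Lemma~\ref{L:orbits}(3).
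\end{proof}

\section{Classification of simple modules}

It remains to account for the component group of $G^\chi$, and to compare the different points of $\O\cap\t^*$.

\subsection{The action of the Weyl group}
A representative of $w\in W$ transports $\cF_\chi((G^\chi)^\circ)$ to $\cF_{w\chi}((G^{w\chi})^\circ)$. For every Harish-Chandra bimodule $M$, it carries $M_\chi$ to $M_{w\chi}$.

\begin{Lemma}\label{L:reflect}
Let $(\lambda,\nu)$ be a dominant admissible pair, and put $\chi=\chi_\lambda$. If $w\Phi_\chi^+\subseteq\Phi^+$, then $w$ transports $M^\circ(\lambda,\nu)$ to $M^\circ(w\bullet\lambda,w\nu)$.
\end{Lemma}

\begin{proof}
Suppose $w\ne1$, and choose a simple root $\alpha$ of $\Phi$ with $w\alpha<0$. Then $\alpha\notin\Phi_\chi$, and $ws_\alpha$ satisfies the hypothesis for $s_\alpha\chi$. By induction on the length of $w$, we may assume that $w=s_\alpha=:s$.

Let $m$ be the primitive vector, and put $m'=f_\alpha^{p-1}mf_\alpha^{p-1}$. Since $\lambda(h_\alpha),\lambda'(h_\alpha)\notin\F_p$, the vector $m'$ is nonzero. Let $\n'$ be the nilradical of $sBs^{-1}$. It is spanned by $f_\alpha$ and the $e_{\alpha'}$ with $\alpha'\ne\alpha$, and it kills $m'$ on both sides. So $m'$ spans the tensor product of the lines $L(\lambda)^{\n'}$ and $L(\lambda')^{\n'}$ with the highest weight line of $E$. As $B^\chi\subseteq sBs^{-1}$, this line is $B^\chi$-stable. Hence $m'$ is fixed by $N^\chi$.

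The vector $m'$ has left $\t$-weight $\lambda+\bar\alpha$ and $T$-weight $\nu-2\rho+p\sigma_\chi-2(p-1)\alpha$. We have $s\rho=\rho-\alpha$ and $s\sigma_\chi=\sigma_{s\chi}-2\alpha$. So $s$ takes these weights to $s\bullet\lambda$ and $s\nu-2\rho+p\sigma_{s\chi}$. The transport of $m'$ is therefore primitive of type $(s\bullet\lambda,s\nu)$, and Proposition~\ref{P:connected} applies.
\end{proof}

\begin{Lemma}\label{L:clifford}
Restriction to $H$ gives a bijection from the simple objects of $\cF_\chi(G^\chi)$ to the $\Omega_\chi$-orbits of simple objects of $\cF_\chi(H)$. The restriction of a simple object is the direct sum of the members of the corresponding orbit, each occurring once.
\end{Lemma}

\begin{proof}
Let $M^\circ\in\cF_\chi(H)$ be simple, and let $K\subseteq G^\chi$ be the stabiliser of its isomorphism class. The group $K/H$ is a $p$-group, and $\k^\times$ is uniquely $p$-divisible, so $\mathrm H^2(K/H,\k^\times)=0$. Hence $M^\circ$ extends to an object of $\cF_\chi(K)$. Inducing to $G^\chi$ gives an object $M'$. Its restriction to $H$ is multiplicity-free, and the summands are permuted transitively. So $M'$ is simple.

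Now let $M\in\cF_\chi(G^\chi)$ be simple, and suppose that its restriction contains $M^\circ$. The $p$-group $K/H$ fixes a nonzero vector of $\Hom_{\cF_\chi(H)}(M^\circ,M)$. This gives a nonzero map $M'\to M$, so $M\cong M'$.
\end{proof}

\subsection{Classification of simple Harish-Chandra bimodules}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $(\lambda,\nu)$ be a dominant admissible pair, and put $\chi=\chi_\lambda$. By Corollary~\ref{C:descent} and Lemma~\ref{L:clifford}, there is a unique simple Harish-Chandra bimodule $M(\lambda,\nu)$ whose fibre at $\chi$ contains $M^\circ(\lambda,\nu)$. By Lemma~\ref{L:orbits}(1) and Proposition~\ref{P:connected}, every simple object arises in this way.

If $w(\lambda,\nu)$ is also dominant, then $w\Phi_\chi^+\subseteq\Phi^+$. So the two pairs give the same bimodule, by Lemma~\ref{L:reflect}. Conversely, suppose that two dominant pairs give the same bimodule. Their $p$-characters are then conjugate under some $w\in W$, which we may choose with $w\Phi_\chi^+\subseteq\Phi^+$. By Lemma~\ref{L:reflect} we may assume that the $p$-characters are equal. Lemmas~\ref{L:reflect} and~\ref{L:clifford} then show that the pairs are conjugate under $\Omega_\chi$. This establishes the bijection.

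Suppose that the fibre at $\chi$ of a simple object contains a primitive vector of type $(\lambda,\nu)$. Some projection of this vector to a summand in Lemma~\ref{L:clifford} is nonzero, and is primitive of the same type. That summand is $M^\circ(\lambda,\nu)$ by Proposition~\ref{P:connected}. This proves (1).

The algebra $U(\g)^G$ acts on either side of $M(\lambda,\nu)$ by endomorphisms, and hence by scalars. These can be read off from a primitive vector $m$. On the left we obtain $\zeta_\lambda$. By (HC2) we have $mh=(\lambda-\bar\nu+\overline{2\rho})(h)m$ for $h\in\t$, so \eqref{e:right} gives $\zeta_{\lambda-\bar\nu}$ on the right. This proves (2).

An element of $W$ fixing $(\lambda,\nu)$ fixes $\chi$ and preserves $\Phi_\chi^+$, so it lies in $\Omega_\chi$. The fibre at $\chi$ therefore has $|\Omega_\chi:\operatorname{Stab}_W(\lambda,\nu)|$ summands, all of the same dimension. Since $\dim\O=2\,|\Phi^+\setminus\Phi_\chi|$, part (3) follows from Lemma~\ref{L:descent}, Proposition~\ref{P:connected} and Theorem~\ref{T:char}.
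\end{proof}

\subsection{A disconnected stabiliser in characteristic two}

\begin{proof}[Proof of Theorem~\ref{T:equiv}(3)]
Let $p=2$ and $G=(\mathrm{SL}_2)^3/\mu_2$, with $\mu_2$ embedded diagonally. Then $X=\{(a,b,c)\in\Z^3\mid a+b+c\text{ is even}\}$. The three positive roots $\alpha_i$ have the same nonzero image $\bar\alpha$ in $\t^*$. The elements $h_i=h_{\alpha_i}$ are nonzero and satisfy $h_1+h_2+h_3=0$.

Choose $\chi\in\t^*$ with $\chi(h_i)\ne0$ for all $i$. Then $H=T$. The element $\prod_{i\in I}s_{\alpha_i}$ sends $\chi$ to $\chi+\sum_{i\in I}\chi(h_i)\bar\alpha$, and so $\Omega_\chi=\{\pm1\}$. We have $(-1)\bullet\lambda=\lambda+\overline{2\rho}=\lambda+\bar\alpha$. Hence $\Omega_\chi$ acts freely on the simple objects of $\cF_\chi(T)$.

The category $\cF_\chi(T)\simeq\HC_0^TU(\t)$ is semisimple. By Lemma~\ref{L:clifford}, every simple object of $\cF_\chi(G^\chi)$ is induced from it, and so is projective. Thus $\HC^G_\O U(\g)$ is semisimple.

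On the other hand, consider the regular representation of $G^\chi/T\cong\Z/2\Z$, with $\t$ acting by zero on both sides. This is an object of $\HC_0^{G^\chi}U(\t)$ which is not semisimple. So the two categories are not equivalent.
\end{proof}

\end{document}
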